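\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newcommand{\cc}{\mathbb C}
\newcommand{\zz}{\mathbb Z}
\newcommand{\kk}{\mathbb K}
\newcommand{\pp}{\mathbb P}
\newcommand{\aaa}{\mathbb A}
\newcommand{\bF}{\mathbf F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\sB}{\mathsf B}
\newcommand{\sG}{\mathsf G}
\newcommand{\sH}{\mathsf H}
\newcommand{\sT}{\mathsf T}
\newcommand{\sX}{\mathsf X}
\newcommand{\sY}{\mathsf Y}
\newcommand{\tZ}{\widetilde Z}
\newcommand{\tH}{\widetilde H}
\newcommand{\git}{/\!\!/}
\newcommand{\inv}{^{-1}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\rU}{\mathrm U}
\newcommand{\rO}{\mathrm O}
\newcommand{\avU}[1]{\langle #1\rangle_{\rU}}
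\newcommand{\avO}[1]{\langle #1\rangle_{\rO}}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{remark}
\newtheorem{rk}[prop]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The Hilbert series of the $\SO(3)$ ADHM space]{The Hilbert series of the $\SO(3)$ ADHM space and Macdonald polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\mu$ be the moment map on the ADHM data for $\SO(3)$, built on a symplectic vector space $V$ of dimension $k$. Choy proved that $\mu$ is flat and described the $\lfloor k/4\rfloor+1$ irreducible components of the non-reduced scheme $\mu\inv(0)\git\Sp(V)$ up to birational equivalence.

We determine the equivariant Hilbert series of this scheme for every $k$. It is an explicit finite sum over the torus fixed points of the rank $2$ Gieseker spaces with instanton number at most $k/4$. This evaluates the K-theoretic Nekrasov--Shadchin integral for $\SO(3)$ to all orders. We also evaluate it for $\SO(2)$ and $\SO(4)$, the two remaining nontrivial groups $\SO(N)$ with $N<5$.
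\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Nekrasov and Shadchin \cite{NS} wrote the K-theoretic partition function of a classical gauge group as a series of integrals over the groups acting on the ADHM data. For $\SO(N)$ the geometric meaning of these integrals was established by Choy \cite{Choy1,Choy2,Choy3}. When $N\ge5$ they are the Hilbert series of the instanton spaces. When $N=3,4$ the moment map $\mu$ is still flat, so they are the Hilbert series of the ADHM space $\mu\inv(0)\git\Sp(V)$. But this space is reducible in general, and its Hilbert series cannot be read off from the isomorphisms of Lie algebras in low rank.

The case $N=3$ is the more singular one. Let $k=\dim V>0$ and $\bF=\operatorname{Spec}\cc[x,y,z]/(x,y,z)^2$. According to \cite[Theorem 1.1]{Choy3}, the ADHM space is non-reduced and has one irreducible component for each $0\le n\le\lfloor k/4\rfloor$, birational to $S^n\aaa^4\times S^{k/2-2n}(\aaa^2\times\bF)$. A birational description does not see how the components are glued, so it does not determine the Hilbert series. That series is computed in \cite[Appendix A]{Choy3} for $k=2$, where no instanton is present yet. We know of no evaluation for general $k$, even a conjectural one. The purpose of this paper is to give one.

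\subsection{Main results}\label{subsec: main}

Let $V$ be symplectic of dimension $k=2d$ and let $W$ be orthogonal of dimension $N$. An ADHM datum consists of two self-adjoint endomorphisms $B_1,B_2$ of $V$ and of $i\in\Hom(W,V)$. The moment map is $\mu=[B_1,B_2]+ii^*$. Put
$$p:=q_1q_2,\qquad M:=(1-q_1)(1-q_2),$$
and give the matrix entries of $B_1,B_2,i$ the weights $q_1,q_2,p^{1/2}$. We use the same letter for a representation and its character. The Nekrasov--Shadchin partition function is
$$Z^{(N)}(u):=\sum_{d\ge0}u^d\int_{\Sp(V)}\Exp\left[(q_1+q_2)\Lambda^2V-p\,S^2V+p^{1/2}WV\right].$$
Here $\Exp$ is the plethystic exponential, and the integral is the average over a maximal compact subgroup. The coefficient of $u^d$ is the Euler character of the invariant part of the Koszul complex of $\mu$. For $N\ge3$ it equals the character of $\cc[\mu\inv(0)]^{\Sp(V)}$, by the flatness proved in \cite{Choy2,Choy3}. With $w:=a^2$, we parametrize
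$$W=w+w\inv,\qquad W=w+1+w\inv,\qquad W=(a+a\inv)(b+b\inv)$$
for $N=2,3,4$ respectively.

For a partition $\alpha$ let
$$V_\alpha:=\sum_{(i,j)\in\alpha}q_1^{i-1}q_2^{j-1},\qquad D_\alpha:=\prod_{(i,j)\in\alpha}q_1^{i-1}q_2^{j-1},\qquad I_\alpha:=1-MV_\alpha,$$
where $(i,j)\in\alpha$ means $1\le j\le\alpha_i$. Put $E:=a+a\inv$ and $E_{\alpha\beta}:=aI_\alpha+a\inv I_\beta$. Writing $f^\vee$ for $f$ with all variables inverted, we set
$$T_\alpha:=p\,\frac{1-I_\alpha I_\alpha^\vee}M,\qquad
T_{\alpha\beta}:=p\,\frac{E^2-E_{\alpha\beta}E_{\alpha\beta}^\vee}M,\qquad
F_{\alpha\beta}:=\frac{\Lambda^2E_{\alpha\beta}+p\,S^2E_{\alpha\beta}}M .$$
The first two are the cotangent characters at the torus fixed points of the Gieseker spaces of rank $1$ and $2$. Each is a finite sum of monomials different from $1$ (see \cite{NY}). The partition function of $\SU(2)$ is
$$Z^{\SU(2)}(u;a):=\sum_{d\ge0}u^d\int_{\rU(d)}\Exp\left[(q_1+q_2-p)zz^\vee+p^{1/2}E(z+z^\vee)\right],$$
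where $z$ is the vector representation. It equals $\sum_{\alpha,\beta}u^{|\alpha|+|\beta|}\Exp[T_{\alpha\beta}]$ by localization \cite{NY}.

Our first main theorem is the following. Symmetric powers are defined by $\sum_lu^lS^lF=\Exp[uF]$.

\begin{thm}\label{th: main}
Let $\mu$ be the moment map for $\SO(3)$-data with $k=\dim V\in2\zz_{\ge0}$. Then the equivariant Hilbert series of the scheme $\mu\inv(0)\git\Sp(V)$ is
$$\sum_{n=0}^{\lfloor k/4\rfloor}\ \sum_{|\alpha|+|\beta|=n}p^{3n}\,w^{3(|\alpha|-|\beta|)}\,(D_\alpha D_\beta)^6\,\Exp[T_{\alpha\beta}]\;S^{\frac k2-2n}F_{\alpha\beta}.$$
Equivalently,
\begin{equation}\label{eq: main}
Z^{(3)}(u)=\sum_{\alpha,\beta}(p^3u^2)^{|\alpha|+|\beta|}\,w^{3(|\alpha|-|\beta|)}\,(D_\alpha D_\beta)^6\,\Exp[T_{\alpha\beta}+uF_{\alpha\beta}].
\end{equation}
\end{thm}

The outer sum has the same index set as Choy's irreducible components. Since $F_{\emptyset\emptyset}=(1+pW)/M$ is the character of $\cc[\aaa^2\times\bF]$, the term $n=0$ is the Hilbert series of $S^{k/2}(\aaa^2\times\bF)$. For $k=2$ this is the computation of \cite{Choy3}. For $k=4$ we get
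$$S^2\Big(\frac{1+pW}M\Big)+\frac1M\sum_{j\ge3}p^j(w^j+w^{j-1}+\dots+w^{-j}),$$
whereas the Hilbert series of the one-instanton space is the last term with the sum taken over all $j\ge0$. The theorem is an identity of characters. We do not assert that its individual terms are characters of subquotients of the coordinate ring.

The ratio $Z^{(3)}(u)/Z^{\SU(2)}(u^2;a)$ depends on $a$. This dependence disappears in the homological limit, where only the length $4$ of $\bF$ survives.

\begin{cor}\label{cor: homological}
Put $q_i=e^{-\hbar\epsilon_i}$ and $a=e^{-\hbar\epsilon_0}$. Coefficientwise in $v$ we have
$$\lim_{\hbar\to0}Z^{(3)}(\hbar^2v)=\exp\Big(\frac{4v}{\epsilon_1\epsilon_2}\Big)\lim_{\hbar\to0}Z^{\SU(2)}(\hbar^4v^2;a).$$
\end{cor}

The second main theorem treats the other nontrivial groups $\SO(N)$ with $N<5$.

\begin{thm}\label{th: main 2}
$(1)$ For $\SO(4)$-data,
$$Z^{(4)}(u)=\Exp[-u/M]\;Z^{\SU(2)}(u;a)\,Z^{\SU(2)}(u;b).$$

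$(2)$ For $\SO(2)$-data,
$$Z^{(2)}(u)=\sum_{\alpha,\beta}(-p^2u)^{|\alpha|+|\beta|}\,w^{2(|\alpha|-|\beta|)}\,(D_\alpha D_\beta)^3\Exp\Big[T_\alpha+T_\beta+u\,\frac{(1+p)I_\alpha I_\beta}M\Big].$$
\end{thm}

A factorization of the first kind is expected in physics. Related low order comparisons were made by Hollands, Keller and Song \cite{HKS}. Nawata and Zhu \cite{NZ} checked it up to ten instantons for the residue version of the integral in the unrefined limit.

\subsection{Special values of the counting parameter}

After multiplication by $(u;q_1)_\infty$, the coefficient of each power of $q_2$ on either side of \eqref{eq: main} is a polynomial in $u$. So it is enough to compare the two sides at $u=q_1^{-r}$ for $r=1,2,\dots$. At this value the series of integrals over all the groups $\Sp(V)$ becomes a single integral over $\rO(r)$. The idea of looking at these values comes from the giant graviton expansions of Gaiotto and Lee \cite{GL}; see \cite{HNO} for their use in ADHM theories. We derive the formula that we need from Hall--Littlewood theory.

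\subsection{Macdonald polynomials}

The $\rO(r)$-integral is evaluated in two steps. First we deduce an analogue of Mehler's formula from Mellit's count of parabolic bundles \cite{Mel}. It plays the role of the isomorphism $\mathfrak{so}_4\cong\mathfrak{sl}_2\oplus\mathfrak{sl}_2$. Together with Cherednik's Gaussian identity \cite{Cher}, it expresses the integral for $\SO(3)$ as a double sum.

Then we reduce the double sum to a single sum by diagonalizing a finite matrix with Okounkov's interpolation polynomials \cite{Ok}. This step is a bilateral form of the $BC_r$ Bailey chain, whose one-sided form is due to Rains \cite{Rains} and Coskun \cite{Cos}. We include a direct proof.

\subsection{Contents}

In \S\ref{sec: special} we compute the special values. In \S\ref{sec: Mehler} we prove the Mehler formula and apply it to the $\rO(r)$-integrals. In \S\ref{sec: Bailey} we sum the double series. In \S\ref{sec: proof} we prove the results stated above. Appendix \ref{app} contains two Gaussian averages used in \S\ref{sec: special}.

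\section{The Nekrasov--Shadchin integrals and their special values}\label{sec: special}

We collect facts on Macdonald polynomials in \S\ref{subsec: Mac}. We treat the case $q_2=0$ in \S\ref{subsec: HL} and restore $q_2$ in \S\ref{subsec: values}.

The following conventions hold throughout. We write
$$q:=q_2,\qquad t:=q_1\inv,\qquad \kk:=\mathbb Q(t^{1/2},a,b),\qquad R:=\kk[[q^{1/2}]],$$
so that $p=q/t$. Limits are $q$-adic unless stated otherwise. If $U$ is a representation and $f$ a virtual character of a compact group, then $\int\Exp[sU]f$ is a rational function of $s$, since modules of covariants are finitely generated. We use this for $s=t$ and $s=t\inv$, so all our integrals have $q$-expansions with coefficients in $\kk$.

Let $\psi_j$ raise every variable to the $j$-th power. Then $S^2f=(f^2+\psi_2f)/2$, $\Lambda^2f=(f^2-\psi_2f)/2$ and $\Exp[f]=\exp(\sum_j\psi_jf/j)$. For a sum $f=\sum m_\chi\chi$ of monomials $\chi\ne1$, finitely many in each $q$-degree, $\Exp[f]$ means $\prod(1-\chi)^{-m_\chi}$. A set of variables is identified with its sum. For a monomial $s$ we have
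\begin{equation}\label{eq: Lambda}
\Lambda^2((1-s)x)=(1-s)(\Lambda^2x-s\,S^2x).
\end{equation}

\subsection{Recollection on Macdonald polynomials}\label{subsec: Mac}

Fix $r\ge1$, and let $x=(x_1,\dots,x_r)$ be the eigenvalues of an element of $\rU(r)$ or $\rO(r)$. Let $\cA$ be the $q$-adic completion of $R[x_1^{\pm1},\dots,x_r^{\pm1}]^{S_r}$. For $f\in\cA$ put
$$\avU f:=\int_{\rU(r)}\Exp\Big[\frac{(t-q)xx^\vee}{1-q}\Big]f,\qquad
\avO f:=\int_{\rO(r)}\Exp\Big[\frac{t\,S^2x-q\,\Lambda^2x}{1-q}\Big]f .$$

Let $\cP$ be the set of $\lambda\in\zz^r$ with $\lambda_1\ge\dots\ge\lambda_r$. We write $|\lambda|=\sum\lambda_i$, $\bar\lambda=(-\lambda_r,\dots,-\lambda_1)$ and $\lambda+L=(\lambda_i+L)_i$. The Macdonald polynomials $P_\lambda=P_\lambda(x;q,t)$, $\lambda\in\cP$, form a topological $R$-basis of $\cA$. They satisfy $P_{\lambda+L}=\det^LP_\lambda$ and $P_{\bar\lambda}(x)=P_\lambda(x\inv)$, where $\det=x_1\cdots x_r$. Put
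$$\rho_i:=\tfrac{r+1}2-i,\quad \tau:=t^{(r-1)/2},\quad \gamma_\lambda:=q^{(\lambda,\lambda)/2}t^{(\lambda,\rho)},\quad \kappa:=\prod_{i=1}^r(t^i;q)_\infty\inv,$$
$$\pi_\lambda:=P_\lambda(t^\rho),\qquad \Delta_\lambda:=(1-t)\sum_{i<j}t^{j-i}\,\frac{1-q^{\lambda_i-\lambda_j}}{1-q}.$$
The evaluation and norm formulas \cite[VI.6, VI.9]{Mac} say that $\avU{P_\lambda P_{\bar\nu}}=\delta_{\lambda\nu}h_\lambda$, with
\begin{equation}\label{eq: norm}
\pi_\lambda=t^{-(\lambda,\rho)}\Exp[\Delta_\lambda],\quad h_\lambda=h_0\Exp[(1-p)\Delta_\lambda],\quad h_0=\kappa\prod_{i=1}^r(qt^{i-1};q)_\infty .
\end{equation}
Thus $\pi_\lambda$ and $h_\lambda$ are units of $R$, unchanged by $\lambda\mapsto\bar\lambda$ and by $\lambda\mapsto\lambda+L$.

We will use the four products
$$\varphi(x):=\prod_i\frac1{(x_i/\tau;q)_\infty},\qquad g(x):=\prod_i(-q^{1/2}x_i;q)_\infty,\qquad\theta(x):=g(x)g(x\inv),$$
$$\cL(x):=\Exp\Big[\frac{S^2x-t\,\Lambda^2x}{1-q}\Big]=\frac{\prod_{i<j}(tx_ix_j;q)_\infty}{\prod_{i\le j}(x_ix_j;q)_\infty}.$$
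For a partition $\lambda$ let $c_\lambda=\prod(1-q^{\mathsf a}t^{\mathsf l+1})$ and $c'_\lambda=\prod(1-q^{\mathsf a+1}t^{\mathsf l})$, where $\mathsf a,\mathsf l$ run over the arm and leg lengths of the boxes. Let $Q_\lambda=(c_\lambda/c'_\lambda)P_\lambda$. The Cauchy identity and \cite[VI (6.17)]{Mac} give the expansions over partitions
\begin{equation}\label{eq: phi}
\begin{gathered}
\varphi=\sum_\lambda\varphi_\lambda P_\lambda,\qquad g=\sum_\lambda\gamma_\lambda\varphi_\lambda P_\lambda,\\
\varphi_\lambda=\frac{t^{-(\lambda,\rho)}}{c'_\lambda}=\kappa\,\frac{\pi_\lambda}{h_\lambda}\prod_i(q^{\lambda_i+1}t^{r-i};q)_\infty .
\end{gathered}
\end{equation}
In particular $\varphi_{\lambda+L}\to\kappa\pi_\lambda/h_\lambda$ as $L\to\infty$. We also have
\begin{equation}\label{eq: gL}
g(q^{-L}x)=q^{-rL^2/2}\det\nolimits^L\cdot\,\theta_L(x),\qquad \theta_L(x):=g(x)\prod_i(-q^{1/2}/x_i;q)_L ,
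\end{equation}
and $\theta_L\to\theta$. Hence $\avU\theta=\lim_L h_0\varphi_{(L,\dots,L)}=\kappa$. With this constant, Cherednik's Macdonald--Mehta identity (\cite{Cher}, see also \cite{EK}), written for $\mathrm{GL}_r$, reads
\begin{equation}\label{eq: CMM}
\avU{P_\lambda P_\nu\,\theta}=\kappa\,\gamma_\lambda\gamma_\nu\,\pi_\lambda\,P_\nu(q^\lambda t^\rho),\qquad\lambda,\nu\in\cP .
\end{equation}
The case $\nu=0$ gives $\theta=\kappa\sum_{\lambda\in\cP}\gamma_\lambda\pi_\lambda h_\lambda\inv P_\lambda$.

\subsection{The case $q_2=0$}\label{subsec: HL}

Let $P^0_\lambda,Q^0_\lambda,\cL^0$ be the values of $P_\lambda,Q_\lambda,\cL$ at $q=0$. By \cite[III.5, Example 2]{Mac}, $\cL^0$ is the sum of the $P^0_\lambda$ over the partitions with even parts. The next lemma is a form of the Hall--Littlewood case of a vanishing integral of Rains and Vazirani \cite{RV}.

\begin{lem}\label{lem: U to O}
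$(1)$ If $f$ is a symmetric polynomial in $x_1\inv,\dots,x_r\inv$, then
$$\int_{\rU(r)}\Exp[txx^\vee]\,\cL^0f=\int_{\rO(r)}\Exp[t\,S^2x]\,f .$$

$(2)$ For $f\in\cA$ we have $\lim_{L\to\infty}\avU{\det^{-2L}\cL f}=\avO f$.
\end{lem}

\proof
(1) Take $f=P^0_{\bar\lambda}$ for a partition $\lambda$. By orthogonality the left side is the norm of $P^0_\lambda$ if $\lambda$ is even, and $0$ otherwise. So it does not change when $f$ is multiplied by $\det^{-2L}$. The series $\Exp[S^2x]$ is the sum of the Schur functions of even partitions. An irreducible representation of $\rU(r)$ has a one-dimensional space of $\rO(r)$-invariants if its highest weight is even, and no invariants otherwise. Hence for any symmetric Laurent polynomial $f'$,
$$\int_{\rU(r)}\det\nolimits^{-2L}\Exp[S^2x]f'=\int_{\rO(r)}f'\qquad(L\gg0).$$
Apply this to each coefficient of the $t$-expansion of $\Exp[txx^\vee-t\Lambda^2x]f$, and use $xx^\vee=S^2x+\Lambda^2x$ on $\rO(r)$.

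(2) Apply (1) to each $q$-coefficient of $\det^{-2L}f\cdot\Exp\big[\frac q{1-q}((t-1)xx^\vee+S^2x-t\Lambda^2x)\big]$ for large $L$. On $\rO(r)$ we have $\det^2=1$, and the exponent becomes $\frac q{1-q}(tS^2x-\Lambda^2x)$.
\qed\vskip.3cm

For a symmetric function $f$ in an alphabet $y$, put
$$\Pi_df:=\int_{\rU(d)}\Exp[q_1zz^\vee+(1-q_1)yz^\vee]\,f[y-z].$$
Up to a power of $q_1$, this is Shiraishi's free field realization of the $d$-th Macdonald operator at $q=0$ (\cite[Appendix A]{Sh}, \cite[\S3]{FHHSY}). His theorem gives
$$\Pi_dP^0_\lambda=\frac{q_1^{d\,\ell(\lambda)}}{(q_1;q_1)_d}\,P^0_\lambda,$$
where $\ell(\lambda)$ is the number of nonzero parts. Let $(u;q_1)_\infty:=\Exp[-u/(1-q_1)]\in\kk[[u]]$ and $\Pi(u):=(u;q_1)_\infty\sum_du^d\Pi_d$. Then $\Pi(u)$ multiplies $P^0_\lambda$ by the polynomial $(u;q_1)_{\ell(\lambda)}$. At $u=t^r$ this is $(t;t)_r/(t;t)_{r-\ell(\lambda)}$ if $\ell(\lambda)\le r$, and $0$ otherwise. On the other hand $\int_{\rU(r)}\Exp[txx^\vee]P^0_\lambda(x)Q^0_\lambda(x\inv)=1/(t;t)_{r-\ell(\lambda)}$ for $\ell(\lambda)\le r$. By the Cauchy identity we conclude that
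\begin{equation}\label{eq: Pi}
\Pi(t^r)f=(t;t)_r\int_{\rU(r)}\Exp[txx^\vee+(1-t)yx^\vee]\,f(x).
\end{equation}

\begin{lem}\label{lem: q=0}
Let $C,C'$ be alphabets. In each degree in $C,C'$, the series
$$(u;q_1)_\infty\sum_du^d\int_{\Sp(V)}\Exp[q_1\Lambda^2V+CV],\qquad (u;q_1)_\infty\sum_du^d\int_{\rU(d)}\Exp[q_1zz^\vee+C'z+Cz^\vee]$$
are polynomials in $u$. Their values at $u=t^r$ are, respectively,
\begin{gather*}
(t;t)_r\int_{\rO(r)}\Exp\Big[t\,S^2x-t^{1/2}Cx+\frac{\Lambda^2C}{1-q_1}\Big],\\
(t;t)_r\int_{\rU(r)}\Exp\Big[txx^\vee-t^{1/2}(C'x+Cx^\vee)+\frac{CC'}{1-q_1}\Big].
\end{gather*}
\end{lem}

\proof
Write $V=z+z^\vee$ with $z=z_1+\dots+z_d$. We have the identity of rational functions
$$\sum_{\sigma\in\{\pm1\}^d}\Exp[S^2z^\sigma-q_1\Lambda^2z^\sigma]=1,\qquad z^\sigma:=\sum_iz_i^{\sigma_i}$$
(a special case of \cite[Lemma 3.1]{Rains}). Insert it into Weyl's integration formula for $\Sp(V)$. The poles of each term are cancelled by the Weyl density, and the $2^d$ terms have equal integrals. Taking $\sigma=(-1,\dots,-1)$ we get
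$$\int_{\Sp(V)}\Exp[q_1\Lambda^2V+CV]=\int_{\rU(d)}\Exp[q_1zz^\vee+q_1\Lambda^2z-S^2z+C(z+z^\vee)].$$

Define $y$ by $C=t^{1/2}(1-q_1)y$. Then $(1-t)y=-t^{1/2}C$, and $\cL^0[y]\inv=\Exp[\Lambda^2C/(1-q_1)]$ by \eqref{eq: Lambda}. Since
$$\cL^0[y-z]=\cL^0[y]\Exp[(t-1)yz+\Lambda^2z-t\,S^2z],$$
rescaling $z$ by $t^{-1/2}$ shows that the above integral is $(\cL^0)\inv\Pi_d\cL^0$. The assertions on the first series now follow from the eigenvalues of $\Pi(u)$, from \eqref{eq: Pi} and from Lemma \ref{lem: U to O} (1).

For the second series take $f=\Exp[-t^{1/2}C'y]=\Exp[-CC'/(1-q_1)]$. The same rescaling identifies the $\rU(d)$-integral with $f\inv\Pi_df$, and \eqref{eq: Pi} applies.
\qed\vskip.3cm

\subsection{The special values}\label{subsec: values}

Write $\tZ:=(u;q_1)_\infty Z$ for each of our partition functions.

\begin{prop}\label{prop: values}
The series $\tZ^{(N)}$, $N=2,3,4$, and $\tZ^{\SU(2)}$ lie in $\kk[u][[q^{1/2}]]$. Moreover
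\begin{align*}
\tZ^{(N)}(t^r)&=(t;t)_r\Exp\Big[\frac{q+p\,\Lambda^2W}M\Big]\,\Big\langle\prod_{\omega}g(\omega x)\Big\rangle_{\rO},\\
\tZ^{\SU(2)}(t^r;a)&=(t;t)_r\Exp\Big[\frac{q+p\,S^2E}M\Big]\,\avU{\theta(ax)\theta(x/a)},
\end{align*}
where $\omega$ runs over the weights of $W$.
\end{prop}

\proof
Put $X=p^{1/2}W$. The integrand of $Z^{(N)}$ is $\Exp[q_1\Lambda^2V]$ times $\Exp[q(\Lambda^2V-q_1S^2V)+XV]$. Each $q$-coefficient of the second factor is a symmetric function of $V$ of bounded degree, independent of $d$. The coefficients of $\Exp[CV]$ span the symmetric functions of $V$, so Lemma \ref{lem: q=0} gives the polynomiality in $u$.

The same lemma shows that $\tZ^{(N)}(t^r)$ is obtained as follows. Apply to the second factor the functional of Lemma \ref{lem: Gauss} (1) with $Y=-t^{1/2}x$, and integrate over $\rO(r)$ against $(t;t)_r\Exp[tS^2x]$. Here $\Lambda^2Y=tS^2x$, $S^2Y=t\Lambda^2x$ and $XY=-q^{1/2}Wx$. The result is the stated formula with $\prod_i(q^{1/2}\omega x_i;q)_\infty$ in place of $g(\omega x)$. Translation by $-1\in\rO(r)$ changes one into the other.

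For $\SU(2)$ argue in the same way, using Lemma \ref{lem: Gauss} (2) with $X=p^{1/2}E$, $Y=-t^{1/2}x$ and $Y'=-t^{1/2}x^\vee$, and noting that $E^2-1=S^2E$.
\qed\vskip.3cm

On $\rO(r)$ we have $g(\omega x)g(x/\omega)=\theta(\omega x)$. So the integrals to be computed for $N=2,3,4$ are
$$\avO{\theta(wx)},\qquad\avO{g(x)\theta(wx)},\qquad\avO{\theta(abx)\theta(ax/b)}.$$

\section{A Mehler formula and the orthogonal integrals}\label{sec: Mehler}

The main result of this section is the following product formula.

\begin{thm}\label{th: product}
For every $\lambda\in\cP$,
$$\avO{P_\lambda\,\theta(abx)\theta(ax/b)}\cdot\avU{P_\lambda\,\theta}=\avU{P_\lambda\,\theta(ax)\theta(x/a)}\cdot\avU{P_\lambda\,\theta(bx)\theta(x/b)}.$$
\end{thm}

We prove an identity of power series in \S\ref{subsec: Mehler} and obtain the theorem as its limit in \S\ref{subsec: proof product}. In \S\ref{subsec: remove} we deduce formulas for $N=2,3$.

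\subsection{The Mehler formula}\label{subsec: Mehler}

Let $\tH_\lambda[X]=\tH_\lambda[X;q,q_1]$ be the modified Macdonald polynomials. Consider the genus zero series of Hausel, Letellier and Rodriguez-Villegas \cite{HLV},
$$\Omega:=\sum_\lambda\frac{\tH_\lambda[X]\,\tH_\lambda[Y]\,\tH_\lambda[Z]}{\prod(q^{\mathsf a}-q_1^{\mathsf l+1})(q^{\mathsf a+1}-q_1^{\mathsf l})},$$
summed over all partitions. We use the following theorem of Mellit \cite[Corollary 5.9 and \S7]{Mel}. Write $\Omega=\Exp[\mathsf A/(q-1)]$, expand $\mathsf A$ in $q_1$, and let $q$ be a prime power. Then $\mathsf A$ counts the geometrically indecomposable parabolic bundles on $\pp^1_{\mathbb F_q}$ with three rational marked points and with no subbundle of positive degree. The exponent of $q_1$ is minus the degree, and the exponents of the variables of $X,Y,Z$ are the dimensions of the steps of the three flags.

\begin{lem}\label{lem: Omega}
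If $Y$ and $Z$ consist of two variables each, then
$$\Omega=\Exp\Big[-\frac{XYZ+\Lambda^2X\,\Lambda^2Y\,\Lambda^2Z}M\Big].$$
\end{lem}

\proof
We may assume that $X$ has $m\ge2$ variables. Over an algebraically closed field of characteristic prime to $2m$, the parabolic bundles in question are vector bundles on the orbifold line of type $(2,2,m)$. This orbifold is the quotient of $\pp^1$ by a dihedral group. So they are bundles on $\pp^1$ equivariant under the binary dihedral group $\Gamma\subset\mathrm{SL}_2$, with $-1$ acting trivially. Since $\Gamma$ is linearly reductive, the Harder--Narasimhan filtration splits equivariantly. Hence an indecomposable bundle is the tensor product of some $\mathcal O(j)$ with an irreducible representation of $\Gamma$, and its rank is at most $2$. This holds for infinitely many $q$, so $\mathsf A$ has no terms of degree greater than $2$ in $X$.

It remains to compare degrees $1$ and $2$, and degree $1$ is clear. We have $\tH_{(2)}=s_2+qs_{11}$ and $\tH_{(1,1)}=s_2+q_1s_{11}$. Consider a product of three Schur functions of degree $2$ in $X,Y,Z$, of which $j$ are $s_{11}$. Its coefficient in $\Omega$ is
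$$\frac1{M(q-q_1)}\Big(\frac{q^j}{1-q^2}-\frac{q_1^j}{1-q_1^2}\Big).$$
For $j=0,1,2,3$ this equals $\Lambda^2(M\inv)$, $S^2(M\inv)$, $\Lambda^2(M\inv)$ and $S^2(M\inv)-M\inv$ respectively. So the degree $2$ part of $\Omega$ is $\Lambda^2(XYZ/M)-\Lambda^2X\Lambda^2Y\Lambda^2Z/M$, as required.
\qed\vskip.3cm

Define $\eta_\lambda(a)$ by $g(ax)g(x/a)=\sum_\lambda\eta_\lambda(a)P_\lambda(x)$. For $r=1$ the next statement is the classical Mehler formula for the Rogers--Szeg\H o polynomials.

\begin{prop}\label{prop: Mehler}
As power series in $x_1,\dots,x_r$,
$$\sum_\lambda\frac{\eta_\lambda(a)\,\eta_\lambda(b)}{\gamma_\lambda\varphi_\lambda}\,P_\lambda(x)=\cL(x)\prod_{\epsilon,\epsilon'=\pm1}g(a^\epsilon b^{\epsilon'}x).$$
\end{prop}

\proof
With $n(\lambda)=\sum(i-1)\lambda_i$ we have $\tH_\lambda[X]=t^{-n(\lambda)}c_\lambda P_\lambda[X/(1-t)]$, and the denominator in $\Omega$ is $t^{-2n(\lambda)-|\lambda|}c_\lambda c'_\lambda$. Put $X=(1-t)x/t$ in Lemma \ref{lem: Omega}. By \eqref{eq: Lambda},
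\begin{multline*}
\sum_\lambda t^{-n(\lambda)}c'_\lambda\,P_\lambda(x)\,Q_\lambda\Big[\frac Y{1-t}\Big]Q_\lambda\Big[\frac Z{1-t}\Big]\\
=\Exp\Big[\frac{xYZ+(t\inv\Lambda^2x-S^2x)\Lambda^2Y\Lambda^2Z}{1-q}\Big].
\end{multline*}
The coefficients are rational in $q,t$, so we may invert $q$ and $t$. This fixes $P_\lambda$ and multiplies $Q_\lambda$ by $(q/t)^{|\lambda|}$. We obtain
\begin{multline*}
\sum_\lambda\frac{(-q^{-1/2})^{|\lambda|}c'_\lambda}{q^{(\lambda,\lambda)/2}}\,P_\lambda(x)\,Q_\lambda\Big[\frac{-qY}{1-t}\Big]Q_\lambda\Big[\frac{-qZ}{1-t}\Big]\\
=\Exp\Big[\frac{-qxYZ+q(S^2x-t\Lambda^2x)\Lambda^2Y\Lambda^2Z}{1-q}\Big].
\end{multline*}
Now give the two variables of $Y$ the values $-q^{-1/2}a^{\pm1}$ and those of $Z$ the values $-q^{-1/2}b^{\pm1}$, and replace each $x_i$ by $-q^{1/2}x_i$. By the Cauchy identity the two factors $Q_\lambda$ become $\eta_\lambda(a)$ and $\eta_\lambda(b)$. Finally $q^{(\lambda,\lambda)/2}/c'_\lambda=\gamma_\lambda\varphi_\lambda$ by \eqref{eq: phi}.
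\qed\vskip.3cm

\subsection{Proof of Theorem \ref{th: product}}\label{subsec: proof product}

For large $L$ the weight $\bar\lambda+2L$ is a partition. Put $\{f\}:=\avU{\det^{-2L}P_\lambda f}$, which is $h_\lambda$ times the coefficient of $P_{\bar\lambda+2L}$ in $f$. Proposition \ref{prop: Mehler} and \eqref{eq: phi} give
$$\Big\{\cL\prod_{\epsilon,\epsilon'} g(a^\epsilon b^{\epsilon'}x)\Big\}\cdot\{g\}=\{g(ax)g(x/a)\}\cdot\{g(bx)g(x/b)\}.$$
The functional $\avU{\,\cdot\,}$ is invariant under rescaling of $x$. So \eqref{eq: gL} yields
\begin{align*}
\{g\}&=q^{2rL^2-2L|\lambda|}\avU{P_\lambda\theta_{2L}},\\
\{g(ax)g(x/a)\}&=q^{rL^2-L|\lambda|}\avU{P_\lambda\theta_L(ax)\theta_L(x/a)}.
\end{align*}
The powers of $q$ on the two sides cancel. Let $L\to\infty$, and apply Lemma \ref{lem: U to O} (2) to the first factor.
\qed

\subsection{Removing a theta function}\label{subsec: remove}

Define $\varphi_{\lambda\nu}\in R$ by $\varphi P_\nu=\sum_\lambda\varphi_{\lambda\nu}P_\lambda$, and put $G_\lambda:=a^{|\lambda|}\gamma_\lambda$.

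\begin{prop}\label{prop: sums}
$(1)$ $\displaystyle\avO{\theta(wx)}=\kappa^2\sum_{\lambda\in\cP}G_\lambda^4\,\frac{\pi_\lambda^2}{h_\lambda}$.

$(2)$ $\displaystyle\avO{g(x)\theta(wx)}=\kappa^2\sum_{\lambda,\nu\in\cP}\pi_\lambda\,G_\lambda^2\,\varphi_{\lambda\nu}\,G_\nu^2\,\frac{\pi_\nu}{h_\nu}$.
\end{prop}

\proof
Let $\Psi:=\sum_{\nu\in\cP}\gamma_\nu^2\pi_\nu h_\nu\inv P_\nu$ and $\Phi(x):=\Psi(wx)\Psi(x/w)$. Rescale $x$ by $a^{\pm1}$, expand $\theta(w^{\pm1}x)$ in Macdonald polynomials and use \eqref{eq: CMM}. For either sign,
$$\avU{P_\lambda\theta(ax)\theta(x/a)}=a^{\pm|\lambda|}\kappa^2\gamma_\lambda\pi_\lambda\,\Psi(w^{\pm1}q^\lambda t^\rho).$$
Hence Theorem \ref{th: product} with $b=a$ reads
\begin{equation}\label{eq: b=a}
\avO{P_\lambda\,\theta(x)\theta(wx)}=\kappa^3\gamma_\lambda\pi_\lambda\,\Phi(q^\lambda t^\rho).
\end{equation}

If $P_\nu$ occurs in $P_\lambda P_\sigma$, then $\nu\le\lambda+\sigma$ in the dominance order, so $(\nu,\nu)\le2(\lambda,\lambda)+2(\sigma,\sigma)$. Thus $\avU{P_\nu\Phi}\in\gamma_\nu R$, and
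$$J(P_\nu):=\kappa^2\gamma_\nu\inv\avU{P_\nu\Phi}$$
defines a continuous functional $J\colon\cA\to R$. By \eqref{eq: CMM} we have $P_\lambda\theta=\kappa\gamma_\lambda\pi_\lambda\sum_\nu\gamma_\nu h_\nu\inv P_{\bar\nu}(q^\lambda t^\rho)P_\nu$. Since $\Phi=\sum_\nu h_\nu\inv\avU{P_\nu\Phi}P_{\bar\nu}$, it follows that $J(P_\lambda\theta)$ is the right side of \eqref{eq: b=a}. (The evaluations converge because the orders of the coefficients grow quadratically in $\nu$.)

So $J(f)=\avO{f\,\theta(wx)}$ for all $f\in\theta\cA$. But $\theta\equiv1\bmod q^{1/2}$ is a unit of $\cA$, so this holds for all $f\in\cA$. Taking $f=1$ gives $\kappa^2\avU\Phi$, which is (1). Taking $f=g$ gives $\kappa^2\sum_\nu\varphi_\nu\avU{P_\nu\Phi}$ by \eqref{eq: phi}, which is (2).
\qed

\section{Summation of the double series for $\SO(3)$-data}\label{sec: Bailey}

Put
$$x_\lambda:=aq^\lambda t^\rho,\qquad\Theta:=\prod_{i=1}^r\prod_{\epsilon=\pm1}(w^\epsilon t^{1-i};q)_\infty\,(qw^\epsilon t^{i-1};q)_\infty .$$
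In this section we prove the following.

\begin{thm}\label{th: single}
We have
$$\avO{g(x)\theta(wx)}=\frac{\kappa^2}\Theta\sum_{\lambda\in\cP}\frac{G_\lambda^{12}\,\pi_\lambda^2}{h_\lambda\,\cL(x_\lambda)\,\cL(x_\lambda\inv)}.$$
\end{thm}

The sum converges. Indeed the factors of $\cL(x_\lambda^{\pm1})$ indexed by $i<j$ are units of $R$, so the term $\lambda$ has order $4(\lambda,\lambda)-\sum|\lambda_i|$ in $q$. For $r=1$ the theorem equates the character of the even part of three free fermions with the Weyl--Kac formula for the level $2$ vacuum module of $\widehat{\mathfrak{sl}}_2$.

In \S\ref{subsec: commuting} we introduce two commuting matrices, and in \S\ref{subsec: eigen} we diagonalize them. The theorem is proved in \S\ref{subsec: proof single}.

\subsection{Two commuting operators}\label{subsec: commuting}

Fix $L\ge0$. We work on the space of formal sums of the $P_\lambda$ with $\lambda_r\ge-L$, over the field $\kk((q^{1/2}))$. Let $\sX$ be multiplication by $x_1+\dots+x_r$, and let $\sG P_\lambda:=G_\lambda P_\lambda$. Let $\sT_i$ be the shift $x_i\mapsto qx_i$, and put $A_i(t):=\prod_{j\ne i}\frac{tx_i-x_j}{x_i-x_j}$. The Macdonald operators
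$$\sY_\pm:=\tau^{\mp1}\sum_iA_i(t^{\pm1})\,\sT_i^{\pm1}$$
act on $P_\lambda$ by $\sum_i(q^{\lambda_i}t^{\rho_i})^{\pm1}$. With $\zeta:=-q^{-1/2}\tau\inv$ we define
$$\sH_a:=a\sY_++a\inv\sY_-+\zeta\sX,\qquad\sB:=\sG\,\varphi\,\sG .$$

\begin{lem}\label{lem: commute}
The operators $\sH_a$ and $\sB$ commute.
\end{lem}

\proof
By the Pieri rule, $\sX$ raises one entry $\lambda_i$ by $1$. This multiplies $G_\lambda$ by $aq^{\lambda_i+1/2}t^{\rho_i}$. Comparing matrix entries, we get
$$\sG^{\pm1}\sX\sG^{\mp1}=\frac{(aq^{1/2})^{\pm1}}{q^{\pm1}-1}\,[\sY_\pm,\sX]=(aq^{1/2}/\tau)^{\pm1}\sum_iA_i(t^{\pm1})\,x_i\sT_i^{\pm1}.$$
Therefore
\begin{align*}
\sG\sH_a\sG\inv&=\frac a\tau\sum_iA_i(t)\Big(1-\frac{x_i}\tau\Big)\sT_i+a\inv\sY_-,\\
\sG\inv\sH_a\sG&=a\sY_++\frac\tau a\sum_iA_i(t\inv)\Big(1-\frac{x_i}{q\tau}\Big)\sT_i\inv .
\end{align*}
As operators, $\sT_i\varphi=\varphi\,(1-x_i/\tau)\sT_i$ and $(1-x_i/q\tau)\sT_i\inv\varphi=\varphi\,\sT_i\inv$. Hence $\sG\inv\sH_a\sG\,\varphi=\varphi\,\sG\sH_a\sG\inv$, which is the assertion.
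\qed\vskip.3cm

Both operators preserve the sums of the $P_\lambda$ with $\lambda_1>L$. From now on they act on the quotient $U_L$. It has the finite basis $P_\lambda$, $\lambda\in\cP_L:=\cP\cap[-L,L]^r$. The matrix $\sH_a$ is triangular, with the distinct eigenvalues
$$\varepsilon_\lambda:=\sum_i(x_{\lambda,i}+x_{\lambda,i}\inv).$$
We equip $U_L$ with the nondegenerate symmetric form $(P_\lambda,P_\nu):=\avU{P_\lambda P_\nu}$. Then $\sX$ is self-adjoint and $\sY_+$ is adjoint to $\sY_-$. So the adjoint of $\sH_a$ is $\sH_{1/a}$.

\subsection{The eigenvectors}\label{subsec: eigen}

For a partition $\nu$ with at most $r$ parts put $z_\nu:=(sq^{\nu_i}t^{r-i})_i$. Let $P^*_\nu(x;s)$ be Okounkov's interpolation polynomial \cite{Ok}, normalized as in \cite[\S3]{Rains}. It is a symmetric polynomial of degree $|\nu|$ in the $x_i+x_i\inv$, with top homogeneous component $P_\nu(x)$. It vanishes at $z_\sigma$ unless $\nu\subset\sigma$, and
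\begin{equation}\label{eq: Okounkov}
P^*_\nu(z_\nu;s)=c'_\nu\,\cL(z_\nu)\prod_iz_{\nu,i}^{-\nu_i}\,(sz_{\nu,i};q)_\infty .
\end{equation}
See \cite[Theorem 3.2, Corollary 3.7]{Rains}; we have written out the factor $C^+_\nu$ by the product formula of \cite[\S2]{Rains}.

Take $s=aq^{-L}/\tau$, so that $z_{\lambda+L}=x_\lambda$. For $\lambda\in\cP_L$ define a functional on $U_L$ by
$$\xi^a_\lambda(P_\nu):=\zeta^{-|\nu+L|}\,P^*_{\nu+L}(x_\lambda;s).$$
It vanishes on $P_\nu$ unless $\nu_i\le\lambda_i$ for all $i$, and $\xi^a_\lambda(\det^{-L})=1$.

\begin{lem}\label{lem: eigen}
$(1)$ $\xi^a_\lambda\circ\sH_a=\varepsilon_\lambda\xi^a_\lambda$ and $\xi^a_\lambda\circ\sB=G_\lambda^2\xi^a_\lambda$.

$(2)$ With $\Theta_{\lambda,L}(w):=\prod_i(wt^{1-i};q)_\infty(qt^{i-1}/w;q)_{L-\lambda_i}$, we have
$$\xi^a_\lambda(P_\lambda)=\zeta^{-2|\lambda|}a^{rL}q^{-rL^2/2}\,G_\lambda^{-3}\,\frac{\cL(x_\lambda)\,\Theta_{\lambda,L}(w)}{\varphi_{\lambda+L}}.$$
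\end{lem}

\proof
(1) Write $\sX P_\nu=\sum_\sigma\sX_{\sigma\nu}P_\sigma$ before passing to the quotient. Then
$$\Big(\sum_i(x_i+x_i\inv)-\varepsilon_\nu\Big)P^*_{\nu+L}=\sum_\sigma\sX_{\sigma\nu}P^*_{\sigma+L}.$$
Indeed the difference of the two sides has degree at most $|\nu+L|$, and it vanishes at the points attached to all partitions of at most this size. It is zero because the $P^*$ form a basis which is triangular for these evaluations. Evaluation at $x_\lambda$ gives the first formula.

The eigenvalues of $\sH_a$ are simple, so $\xi^a_\lambda$ is also an eigenvector of $\sB$ by Lemma \ref{lem: commute}. Evaluating on $P_\lambda$ shows that the eigenvalue is $G_\lambda^2$.

(2) We use \eqref{eq: Okounkov} with $\nu=\lambda+L$. By \eqref{eq: phi},
$$c'_{\lambda+L}\prod_ix_{\lambda,i}^{-\lambda_i-L}=a^{-|\lambda|-rL}q^{-L|\lambda|}\gamma_\lambda^{-2}/\varphi_{\lambda+L}.$$
Next, $sx_{\lambda,i}=wt^{1-i}q^{\lambda_i-L}$ and $(zq^{-m};q)_\infty=(-z)^mq^{-m(m+1)/2}(q/z;q)_m(z;q)_\infty$. Hence
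$$\prod_i(sx_{\lambda,i};q)_\infty=(\zeta w)^{rL-|\lambda|}q^{L|\lambda|-rL^2/2}\gamma_\lambda\inv\,\Theta_{\lambda,L}(w).$$
Multiplying these two expressions and $\zeta^{-|\lambda|-rL}\cL(x_\lambda)$ gives the formula.
\qed

\subsection{Proof of Theorem \ref{th: single}}\label{subsec: proof single}

We compute $S_L:=q^{-rL^2}(\det^{-L},\sB^3\det^{-L})$ in two ways.

We have $\sB^3=\sG\varphi\sG^2\varphi\sG^2\varphi\sG$, and the two outer factors $\sG$ contribute $q^{rL^2}$. The coefficient of $P_\nu$ in $\varphi\det^{-L}$ is $\varphi_{\nu+L}$, and $(\det^{-L},\varphi P_\lambda)=h_\lambda\varphi_{\bar\lambda+L}$. Thus
$$S_L=\sum_{\lambda,\nu\in\cP_L}h_\lambda\varphi_{\bar\lambda+L}\,G_\lambda^2\,\varphi_{\lambda\nu}\,G_\nu^2\,\varphi_{\nu+L}.$$
Each term has order at least $(\lambda,\lambda)+(\nu,\nu)$. So $S_L\to\avO{g(x)\theta(wx)}$ by \eqref{eq: phi} and Proposition \ref{prop: sums} (2).

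On the other hand, define $v_\lambda\in U_L$ by $(v_\lambda,\cdot)=\xi^{1/a}_{\bar\lambda}$. By adjointness $\sH_av_\lambda=\varepsilon_\lambda v_\lambda$. Only the $P_\nu$ with all $\nu_i\ge\lambda_i$ occur in $v_\lambda$, so $\xi^a_\lambda(v_\lambda)=\xi^a_\lambda(P_\lambda)\,\xi^{1/a}_{\bar\lambda}(P_{\bar\lambda})/h_\lambda$. By Lemma \ref{lem: eigen} (1),
$$\sB^3f=\sum_{\lambda\in\cP_L} G_\lambda^6\,\frac{\xi^a_\lambda(f)}{\xi^a_\lambda(v_\lambda)}\,v_\lambda\qquad(f\in U_L).$$
Take $f=\det^{-L}$ and use Lemma \ref{lem: eigen} (2) for $(a,\lambda)$ and $(a\inv,\bar\lambda)$. We obtain
$$S_L=\sum_{\lambda\in\cP_L}\frac{G_\lambda^{12}\,h_\lambda\,\varphi_{\lambda+L}\,\varphi_{\bar\lambda+L}}{\cL(x_\lambda)\,\cL(x_\lambda\inv)\,\Theta_{\lambda,L}(w)\,\Theta_{\bar\lambda,L}(w\inv)}.$$
Each term is the corresponding term of Theorem \ref{th: single}, multiplied by a unit of $R$ which tends to $1$ as $L\to\infty$. The series in the theorem converges, so we may pass to the limit termwise.
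\qed

\section{Sums over pairs of partitions: the proof of Theorems \ref{th: main} and \ref{th: main 2}}\label{sec: proof}

In \S\ref{subsec: compare} we rewrite the terms of Proposition \ref{prop: sums} (1) and Theorem \ref{th: single} in the notation of \S\ref{subsec: main}. The proofs are completed in \S\ref{subsec: proof main} and \S\ref{subsec: proof main 2}.

\subsection{Comparison of the summands}\label{subsec: compare}

In this subsection $u=t^r$. Every $\lambda\in\cP$ is uniquely of the form $\alpha+\bar\beta$ for partitions $\alpha,\beta$ with $\ell(\alpha)+\ell(\beta)\le r$. Put $n=|\alpha|+|\beta|$ and $D=D_\alpha D_\beta$. Then $|\lambda|=|\alpha|-|\beta|$ and
\begin{equation}\label{eq: G}
G_\lambda^2=w^{|\lambda|}(pu)^nD^2 .
\end{equation}
For an expression $f$ depending on $\lambda$, we write $f^\circ$ for $f$ minus its value at $\lambda=0$.

\begin{lem}\label{lem: compare}
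We have
\begin{align*}
\frac{\pi_\lambda^2h_0}{h_\lambda}&=(-u)^{-n}D\inv\Exp\Big[T_\alpha+T_\beta+u\,\frac{(1+p)(I_\alpha I_\beta)^\circ}M\Big],\\
\frac{\pi_\lambda^2h_0}{h_\lambda}\cdot\frac{\cL(x_0)\cL(x_0\inv)}{\cL(x_\lambda)\cL(x_\lambda\inv)}&=p^{-3n}u^{-4n}w^{-3|\lambda|}D^{-6}\Exp[T_{\alpha\beta}+uF_{\alpha\beta}^\circ].
\end{align*}
\end{lem}

\proof
For a Laurent polynomial $f=\sum m_\chi\chi$ put $\delta(f):=\prod(-\chi)^{m_\chi}$. If $f$ has no constant term, then
\begin{equation}\label{eq: reflect}
\Exp[f^\vee]=\delta(f)\Exp[f].
\end{equation}
Note that $\delta(Mf)=1$ and $M^\vee=M/p$. Put $E_1:=u^{1/2}aI_\alpha$ and $E_2:=u^{1/2}a\inv I_\beta$. Summing geometric series gives
$$Y:=t^{1/2}(1-q_1)\sum_ix_{\lambda,i}=E_1-E_2^\vee .$$

The polynomial $\Delta_\lambda$ is divisible by $t$, and $\delta(\Delta_\lambda)=t^{-2(\lambda,\rho)}$. So \eqref{eq: norm} and \eqref{eq: reflect} give
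$$\frac{\pi_\lambda^2h_0}{h_\lambda}=\Exp[\Delta_\lambda^\vee+p\Delta_\lambda]=\Exp\Big[-\frac{p\,(YY^\vee)^\circ}M\Big]=\Exp[T_\alpha+T_\beta+pf_1+f_1^\vee],$$
where
$$f_1:=(E_1E_2)^\circ/M=u(-V_\alpha-V_\beta+MV_\alpha V_\beta).$$
At $q=0$ we have $f_1=-\sum_{0\le i<\ell(\alpha)+\ell(\beta)}t^{r-i}$, so $f_1$ has no constant term. Since $\delta(f_1)=(-u)^{-n}D\inv$, the first formula follows.

By \eqref{eq: Lambda}, $\cL(x_\lambda)\inv=\Exp[\Lambda^2(E_1-E_2^\vee)/M]$ and $\cL(x_\lambda\inv)\inv=\Exp[\Lambda^2(E_2-E_1^\vee)/M]$. Hence the ratio of the factors $\cL$ in the second formula is
$$\Exp\big[(\Lambda^2E_1+\Lambda^2E_2)^\circ/M+f_2^\vee+f_3^\vee\big],$$
where
$$f_2:=p\,(S^2E_1+S^2E_2)^\circ/M,\qquad f_3:=-p\,(E_1E_2^\vee+E_1^\vee E_2)^\circ/M .$$
Every monomial of $f_2$ and $f_3$ contains $w^{\pm1}$, so \eqref{eq: reflect} applies to them. We have
$$p\,(S^2E_1)^\circ/M=puw\big(-V_\alpha+(1+p)\Lambda^2V_\alpha-(q_1+q_2)S^2V_\alpha\big).$$
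The virtual character in parentheses has rank $-3|\alpha|$ and determinant $p^{-|\alpha|}D_\alpha^{-5}$. With the same computation for $E_2$, this gives
$$\delta(f_2)=(-pu)^{-3n}p^{-n}w^{-3|\lambda|}D^{-5}.$$
Modulo $M$ we have $f_3\equiv pwV_\alpha+w\inv V_\alpha^\vee+pw\inv V_\beta+wV_\beta^\vee$, so $\delta(f_3)=p^n$. Finally
$$T_\alpha+T_\beta+f_3=T_{\alpha\beta},\qquad (1+p)f_1+f_2+(\Lambda^2E_1+\Lambda^2E_2)^\circ/M=uF_{\alpha\beta}^\circ .$$
The product $\delta(f_1)\delta(f_2)\delta(f_3)$ is the monomial in the second formula.
\qed\vskip.3cm

We also need the terms with $\lambda=0$. Since $t+\dots+t^r=(u-1)/(1-q_1)$, we have
\begin{equation}\label{eq: constants}
(t;t)_r\,\kappa=\Exp\Big[\frac{q(u-1)}M\Big],\qquad\frac\kappa{h_0}=\Exp\Big[\frac{p(u-1)}M\Big].
\end{equation}
Likewise $\Theta\inv=\Exp[(w+w\inv)(1-u\inv+p(u-1))/M]$, while the above proof shows that $\cL(x_0^{\pm1})\inv=\Exp[w^{\pm1}(u\inv-1)/M]$. Thus
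\begin{equation}\label{eq: constants 2}
\frac1{\Theta\,\cL(x_0)\cL(x_0\inv)}=\Exp\Big[\frac{p(u-1)(w+w\inv)}M\Big].
\end{equation}

\subsection{Proof of Theorem \ref{th: main}}\label{subsec: proof main}

Let $C_{\alpha\beta}(u)$ be $(u;q_1)_\infty$ times the term $(\alpha,\beta)$ of \eqref{eq: main}. At $q=0$ we have $I_\alpha=q_1^{\ell(\alpha)}$, hence $F_{\alpha\beta}=q_1^{\ell(\alpha)+\ell(\beta)}/(1-q_1)$. Also $\Exp[T_{\alpha\beta}]\in R$, because it is a product of factors $(1-\chi)\inv$ with $\chi\ne1$. Therefore
$$C_{\alpha\beta}(u)\in q^{3(|\alpha|+|\beta|)}\,(u;q_1)_{\ell(\alpha)+\ell(\beta)}\cdot\kk[u][[q]].$$
So $\sum C_{\alpha\beta}$ lies in $\kk[u][[q]]$, and $C_{\alpha\beta}(t^r)=0$ if $\ell(\alpha)+\ell(\beta)>r$.

Now let $u=t^r$. Proposition \ref{prop: values} and Theorem \ref{th: single} express $\tZ^{(3)}(t^r)$ as a sum over $\cP$. Since $\Lambda^2W=W$, the formulas \eqref{eq: constants} and \eqref{eq: constants 2} show that its term $\lambda=0$ is
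$$\Exp[u(q+pW)/M]=C_{\emptyset\emptyset}(t^r).$$
By \eqref{eq: G} and Lemma \ref{lem: compare}, the ratio of the term $\lambda=\alpha+\bar\beta$ to this one is
$$w^{6|\lambda|}(pu)^{6n}D^{12}\cdot p^{-3n}u^{-4n}w^{-3|\lambda|}D^{-6}\Exp[T_{\alpha\beta}+uF^\circ_{\alpha\beta}]=\frac{C_{\alpha\beta}(t^r)}{C_{\emptyset\emptyset}(t^r)}.$$
Hence $\tZ^{(3)}$ and $\sum C_{\alpha\beta}$ agree at $u=t^r$ for every $r\ge1$. Their $q$-coefficients are polynomials in $u$, so they are equal. This proves \eqref{eq: main}. The formula for the Hilbert series is its coefficient of $u^{k/2}$, by the flatness of $\mu$ \cite[Theorem 1.1]{Choy3}.
\qed\vskip.3cm

\textit{Proof of Corollary \ref{cor: homological}.}
As $\hbar\to0$ we have $\psi_jF_{\alpha\beta}\sim4/(j^2\hbar^2\epsilon_1\epsilon_2)$. So for $u=\hbar^2v$, the factor $\Exp[uF_{\alpha\beta}]$ tends to $\exp(4v/\epsilon_1\epsilon_2)$ for all $\alpha,\beta$. The monomials in $q_1,q_2,w$ in \eqref{eq: main} tend to $1$. What remains is the limit of $\sum(\hbar^4v^2)^{|\alpha|+|\beta|}\Exp[T_{\alpha\beta}]$. It exists termwise because $T_{\alpha\beta}$ has $4(|\alpha|+|\beta|)$ terms.
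\qed

\subsection{Proof of Theorem \ref{th: main 2}}\label{subsec: proof main 2}

(1) Here $\Lambda^2W=S^2(a+a\inv)+S^2(b+b\inv)$. Combine Proposition \ref{prop: values}, Theorem \ref{th: product} for $\lambda=0$, and the first formula of \eqref{eq: constants}. At $u=t^r$ they give
$$\tZ^{(4)}(u)\,\Exp[uq/M]=\tZ^{\SU(2)}(u;a)\,\tZ^{\SU(2)}(u;b).$$
Both sides lie in $\kk[u][[q^{1/2}]]$, so this holds identically. Now divide by $(u;q_1)_\infty^2$ and use $\Exp[uq/M]=(u;q_1)_\infty\Exp[u/M]$.

(2) We argue as in \S\ref{subsec: proof main}. The term $(\alpha,\beta)$ of the asserted sum, multiplied by $(u;q_1)_\infty$, lies in $q^{2n}(u;q_1)_{\ell(\alpha)+\ell(\beta)}\kk[u][[q]]$. Propositions \ref{prop: values} and \ref{prop: sums} (1) express $\tZ^{(2)}(t^r)$ as a sum over $\cP$. Since $\Lambda^2W=1$, its term $\lambda=0$ is $\Exp[u(q+p)/M]$ by \eqref{eq: constants}. This is the value of $(u;q_1)_\infty\Exp[u(1+p)/M]$. By \eqref{eq: G} and Lemma \ref{lem: compare}, the ratio of the term $\lambda=\alpha+\bar\beta$ to this one is
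$$(-p^2u)^nw^{2|\lambda|}D^3\Exp\big[T_\alpha+T_\beta+u(1+p)(I_\alpha I_\beta)^\circ/M\big].$$
So the two sides agree at every $u=t^r$, and hence identically.
\qed

\appendix

\section{Two Gaussian averages}\label{app}

In this appendix $V,V',Y,Y',C,C'$ are alphabets, and $X$ is a character of positive order in $q$. Linear functionals on symmetric functions are applied coefficientwise in $q$.

\begin{lem}\label{lem: Gauss}
$(1)$ Define a functional $\mathbb E$ on symmetric functions of $V$ by
$$\mathbb E\,\Exp[CV]=\Exp\Big[CY+\frac{\Lambda^2C}{1-q_1}\Big].$$
Then
$$\mathbb E\,\Exp[q(\Lambda^2V-q_1S^2V)+XV]=\Exp\Big[\frac{q+\Lambda^2X}M+\frac{XY+q(\Lambda^2Y-q_1S^2Y)}{1-q}\Big].$$

$(2)$ Define a functional $\mathbb E$ on symmetric functions of $V$ and $V'$ by
$$\mathbb E\,\Exp[C'V+CV']=\Exp\Big[C'Y+CY'+\frac{CC'}{1-q_1}\Big].$$
Then
$$\mathbb E\,\Exp[(q-p)VV'+X(V+V')]=\Exp\Big[\frac{q-p+X^2}M+\frac{X(Y+Y')+(q-p)YY'}{1-q}\Big].$$
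\end{lem}

\proof
Write $V_j=\psi_jV$, and similarly for the other alphabets. Put $\sigma_j:=1/(1-q_1^j)$ and $A_j:=q^j(1-q_1^j)$, so that $A_j\sigma_j=q^j$.

(1) The definition says that the $V_j$ are independent formal Gaussian variables, with variances $j\sigma_j$ and means $m_j$. The function to be averaged is $\prod_j\exp((A_jV_j^2+2b_jV_j)/2j)$. Here $m_j=Y_j$ and $b_j=X_j$ for odd $j$, while
$$m_{2j}=Y_{2j}-\sigma_j,\qquad b_{2j}=X_{2j}-q^j(1+q_1^j).$$
The one-dimensional Gaussian integral, read as an identity of power series in $A_j,b_j$, gives the average
$$\prod_j(1-q^j)^{-1/2}\exp\frac{A_jm_j^2+2b_jm_j+\sigma_jb_j^2}{2j(1-q^j)}.$$
The corrections in $m_{2j}$ and $b_{2j}$ add to the exponent of index $2j$ the quantity
$$\frac{-q^j(1+q_1^j)Y_{2j}-\sigma_jX_{2j}+q^j(1+q_1^j)\sigma_j}{2j(1-q^j)}.$$
Also $\log\prod_j(1-q^j)^{-1/2}=\sum_jq^j/(2j(1-q^j))$. Hence the logarithm of the average is
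$$\sum_j\frac{\sigma_j(2q^j+X_j^2-X_{2j})+2X_jY_j+q^j\big((1-q_1^j)Y_j^2-(1+q_1^j)Y_{2j}\big)}{2j(1-q^j)},$$
which is the logarithm of the asserted expression.

(2) Now $V_j,V_j'$ are Gaussian with means $Y_j,Y_j'$. The only nonzero covariance is that of $V_j$ with $V_j'$, which equals $j\sigma_j$. The average of $\exp((A_jV_jV_j'+X_j(V_j+V_j'))/j)$ is therefore
$$\frac1{1-q^j}\exp\frac{A_jY_jY_j'+X_j(Y_j+Y_j')+\sigma_jX_j^2}{j(1-q^j)}.$$
Take the product over $j$, and use $\prod_j(1-q^j)\inv=\Exp[(q-p)/M]$.
\qed

\end{document}
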